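\documentclass[preprint,amsmath,amssymb]{revtex4}

\begin{document}

\title{Neutrino mass ratio and solar angle from combined $SU(2)$ flavor violation and lepton number violation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A scalar field that breaks both lepton number and a horizontal symmetry can determine the form of the light neutrino mass matrix. We show that for a horizontal $SU(2)$ it can also determine the numerical coefficients. In a renormalizable, nonsupersymmetric model with the most general allowed couplings, the tree-level spectrum is normally ordered with $m_1=0$ and $\Delta m^2_{21}/\Delta m^2_{31}=(\sqrt2-1)^4$, a value noticed empirically by Alikhanov. The same vacuum bounds the solar angle in terms of the reactor angle. A small soft perturbation saturates the bound and gives $\sin^2\theta_{12}=0.307\pm0.003$ and $m_{\beta\beta}\simeq1.5$~meV. The mass ratio and the solar angle agree with current data within one standard deviation. The atmospheric angle and the Dirac phase remain free.
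\end{abstract}

\maketitle

\section{Introduction}

Oscillation experiments now determine three dimensionless numbers to a few percent or better: the ratio $R=\Delta m^2_{21}/\Delta m^2_{31}$, the solar angle $\theta_{12}$ and the reactor angle $\theta_{13}$~\cite{JUNO,NuFit}. This precision is a challenge for models of the Froggatt-Nielsen type~\cite{FN}, whose predictions normally contain unknown coefficients of order one.

Nir and Shadmi~\cite{NS} studied such models with the symmetry
\begin{equation}
G_{SM}\times U(1)_H\times U(1)_L\;,
\end{equation}
where the horizontal symmetry and lepton number are broken by different scalars. Berger and Santana~\cite{BS} gave a horizontal charge to the scalar that breaks lepton number, and obtained the light neutrino mass matrix
\begin{equation}
m\begin{pmatrix}
z&\sin\theta&\cos\theta\\
\sin\theta&z'\sin^2\theta&z'\sin\theta\cos\theta\\
\cos\theta&z'\sin\theta\cos\theta&z'\cos^2\theta
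\end{pmatrix}.
\label{BSmatrix}
\end{equation}
Here $\theta$ is an undetermined atmospheric angle. The two small parameters $z$ and $z'$ are fitted to $R$ and $\theta_{12}$, and they must nearly cancel in $R=2(z+z')$. The spectrum is inverted, as it is in a later version of the model~\cite{BD}, and $U_{e3}=0$ up to charged lepton corrections. The data now give $|U_{e3}|\simeq0.15$ and prefer normal ordering~\cite{NuFit}.

Sharper predictions have come from discrete non-Abelian groups. The Littlest Seesaw~\cite{LS} has one dimensionless parameter, and its supersymmetric $\mu$-$\tau$ version~\cite{KZ} has none at tree level. Both give $\sin^2\theta_{12}\simeq0.318$, about $2.6\sigma$ above the present value. The fully constrained matrices of Ref.~\cite{KHS} fix the mass ratios but give $\sin^2\theta_{12}\simeq0.34$. Modular fixed point models~\cite{SLDK} allow other solar angles, using two dimensionless parameters and fitting $R$.

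On the empirical side, Alikhanov~\cite{A1,A2} observed that the data are accurately described by $R=(\sqrt2-1)^4$, and raised the problem of deriving this value in a field theory. Strumia~\cite{Strumia} proposed a ``silver ratio'' texture that reproduces it, and Saad~\cite{Saad} cataloged further textures.

\section{Specification of the Model}

We keep three ingredients of Ref.~\cite{BS}: lepton number is broken by scalars with horizontal charge, the breaking is transmitted by heavy electroweak singlets, and the atmospheric angle is anarchical~\cite{HMW}. The new ingredient is the enlargement of the global symmetry to
\begin{equation}
G_{SM}\times SU(2)_H\times U(1)_L\times Z_2\;.
\label{symmetry}
\end{equation}
We will find the matrix in Eq.~(\ref{BSmatrix}) with $z=2$ and $z'=0$ whatever the couplings are. This is Strumia's texture. The charged lepton sector then relates $\theta_{12}$ to $\theta_{13}$. Neither supersymmetry nor CP invariance is assumed.

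An Abelian symmetry could not fix $R$ in this way. It allows the neutrino Yukawa couplings of each lepton doublet to be rescaled separately, so that $m_\nu\to Tm_\nu T$ with $T$ real and diagonal. Suppose $R$ had a fixed value $0<R_0<1$. The product of $(m_j^2-m_i^2)-R_0(m_k^2-m_i^2)$ over the six permutations is a polynomial in $T$, and it would vanish identically. But keeping one entry of $T$, or two if the diagonal of $m_\nu$ vanishes, leaves a spectrum $(0,0,m)$ or $(0,m,m)$ with $m\neq0$. For these spectra no factor vanishes.

It is convenient to write a multiplet of spin $j$ as a homogeneous polynomial of degree $2j$ in two variables $x,y$. For a doublet $u=u_1x+u_2y$ we define the conjugate doublet and a derivative,
\begin{equation}
\tilde u=u_1^*y-u_2^*x\;,\qquad \partial_u=u_1\partial_y-u_2\partial_x\;.
\end{equation}
Multiplying polynomials couples two multiplets to the highest spin, and $\partial_u$ lowers the spin by $1/2$. A dot denotes the invariant bilinear product of two multiplets of equal spin. The orthonormal components $(c_+,c_-,c_0)$ of a triplet are defined by
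\begin{equation}
c=c_+x^2-c_-y^2+\sqrt2\,c_0\,xy\;,\qquad
c\cdot c'=c_+c'_-+c_-c'_++c_0c_0'\;.
\end{equation}
A triplet is real if $c_-=c_+^*$ and $c_0=c_0^*$.

The fields are listed in Table~\ref{fields}. The lepton doublets form a triplet $L$. The scalars are two horizontal doublets $\psi$ and $\xi$ that carry lepton number, a real triplet $b$, and a singlet $S_L$. There are three kinds of scales:

1) the electroweak scale $v=\langle\phi\rangle$;

2) the vacuum expectation values (vevs) of $\psi$, $\xi$, $b$ and $S_L$, which we denote by the same letters as the fields;

3) two vector-like masses $M_0$ and $M_F$.

\noindent We neglect corrections of order $v^2$ over a heavy mass squared. No expansion is made in ratios of the heavy scales.

\begin{table}[t]
\caption{Dimension of the $SU(2)_H$ representation, $U(1)_L$ charge $Q$ and $Z_2$ parity. Lepton number is $Q/4$, and all fermions are left-handed. The fields in the upper block other than $L$ are $G_{SM}$ singlets. In the lower block $E,F,K,G$ are weak singlets of electric charge $-1$, and the others are weak singlets of charge $+1$. The Higgs doublet $\phi$ and the quarks are neutral under the new symmetries.}
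\label{fields}
\begin{tabular}{|c|cccc|c|cccccc|}
\hline
&$\psi$&$\xi$&$b$&$S_L$&$L$&$\bar N$&$N$&$\bar D$&$D$&$\bar N_0$&$N_0$\\
\hline
$SU(2)_H$&2&2&3&1&3&3&3&2&2&1&1\\
$Q$&$-1$&$-3$&0&2&4&$-4$&2&$-1$&$-1$&2&$-2$\\
$Z_2$&$+$&$-$&$-$&$-$&$+$&$+$&$-$&$-$&$+$&$+$&$+$\\
\hline
\end{tabular}

\medskip
\begin{tabular}{|c|cccc|cccccc|}
\hline
&$E$&$F$&$K$&$G$&$\bar E$&$\bar F$&$\bar K$&$\bar G$&$e^c_1$&$e^c_{2,3}$\\
\hline
$SU(2)_H$&3&2&4&2&3&2&4&2&1&1\\
$Q$&6&9&11&13&$-4$&$-9$&$-9$&$-11$&$-6$&$-10$\\
$Z_2$&$-$&$+$&$-$&$-$&$+$&$+$&$+$&$+$&$+$&$+$\\
\hline
\end{tabular}
\end{table}

Consider first the vacuum. The bilinears of the scalar doublets have the following values of $(Q,Z_2)$, together with their conjugates:
\begin{equation}
\tilde\psi\psi,\ \tilde\xi\xi:(0,+),\quad
\tilde\xi\psi:(2,-),\quad
\psi\psi:(-2,+),\quad
\psi\xi:(-4,-),\quad
\xi\xi:(-6,+).
\label{bilinears}
\end{equation}
A renormalizable term can depend on the direction of $b$ only if one of these multiplies $b$, $bS_L$ or $bS_L^*$. Only $\psi\psi$ and its conjugate have suitable charges. The most general potential is
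\begin{equation}
V=V_0+\lambda|\xi^\dagger\psi|^2+
\left(\mu S_L^*\,\xi^\dagger\psi+\kappa S_L\,\psi^2\cdot b+{\rm h.c.}\right),
\label{potential}
\end{equation}
where $V_0$ is a quadratic polynomial in $|\phi|^2$, $|\psi|^2$, $|\xi|^2$, $|S_L|^2$ and $b\cdot b$.

Take any stationary point with $\kappa S_L\psi\neq0$, and use $SU(2)_H$ to set $\psi=px$. With $V_0'=\partial V_0/\partial(b\cdot b)$, the equations for $b$ are
\begin{equation}
2V_0'\,b_++\kappa S_Lp^2=0\;,\qquad V_0'\,b_0=0\;.
\label{stationary}
\end{equation}
The first requires $V_0'\neq0$ and $b_+\neq0$, and the second then gives $b_0=0$. A rotation about the axis of $\psi$ makes $b_+$ real. For $\xi^\dagger\psi\neq0$ the vevs therefore have the form
\begin{equation}
\psi=px\;,\qquad b=b_+(x^2-y^2)\;,\qquad
\xi=q(x+ty)\;,\qquad t=e^{i\alpha}\tan\frac\beta2\;.
\label{vevs}
\end{equation}
The alignment of $b$ has required no condition on the size or phase of any coupling.

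Such points are the global minima for an open set of couplings. To see this, start from the special case of Eq.~(\ref{potential})
\begin{equation}
V=\lambda_0\sum_X\left(|X|^2-v_X^2\right)^2+\lambda|\xi^\dagger\psi-\mu_0S_L|^2\;,
\end{equation}
where $X$ runs over the five scalars, all constants are positive, and $\mu_0v_S<v_\psi v_\xi$. Its minima have $|X|=v_X$ and $\cos(\beta/2)=\mu_0v_S/(v_\psi v_\xi)$. Since the quartic part is positive definite, the global minima stay close to this set under any small change of the couplings, including $\kappa\neq0$. They then obey Eq.~(\ref{vevs}). The angle $\beta$ is a free parameter of the model. The phase $\alpha$ is a flat direction of Eq.~(\ref{potential}), and we leave it arbitrary for now.

We turn to the fermions. A bilinear of electroweak singlets can have a mass or a Yukawa coupling only if it contains one of
\begin{equation}
(j;Q,Z_2)=(0;0,+),\ (0;\pm2,-),\ (1;0,-),\ (\tfrac12;\pm1,+),\ (\tfrac12;\pm3,-).
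\label{allowed}
\end{equation}
The doublets $L$ can couple only to $\bar N$ and $\bar E$. Comparison with Table~\ref{fields} gives the complete set of neutral couplings,
\begin{eqnarray}
-{\cal L}_\nu&=&\bar N\cdot(y_N\phi L+f_1S_LN)
+\bar D\cdot(g_1\partial_\psi N+f_2S_LD+g_3\tilde\xi N_0)\nonumber\\
&&+\bar N_0(g_2\partial_\psi D+M_0N_0)+hN_0\,b\cdot N+{\rm h.c.}
\label{Lnu}
\end{eqnarray}
The coefficients are arbitrary nonzero complex numbers. We assume only that the heavy mass matrix is nonsingular, which means
\begin{equation}
\Delta\equiv f_2S_LM_0-g_2g_3\,\xi^\dagger\psi\neq0\;.
\end{equation}

The barred fields appear linearly, so integrating out the heavy fermions sets the three parentheses in Eq.~(\ref{Lnu}) to zero. The first gives $N=-y_Nv\,\nu/(f_1S_L)$. Apply $\partial_\psi$ to the second, using $\partial_\psi^2N=-2\psi^2\cdot N$ and $\partial_\psi\tilde\xi=\xi^\dagger\psi$, and eliminate $\partial_\psi D$ with the third. This gives $N_0=-2g_1g_2\,\psi^2\cdot N/\Delta$. The remaining term is
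\begin{equation}
-{\cal L}_{\rm eff}=-\frac{2hg_1g_2}{\Delta}
\left(\frac{y_Nv}{f_1S_L}\right)^2(\psi^2\cdot\nu)(b\cdot\nu)+{\rm h.c.}
\label{Leff}
\end{equation}
All couplings have collected into one overall factor. This factorized form is familiar from seesaw models with an off-diagonal heavy mass~\cite{KS,GHHH}, and lepton triplets coupled to real and null flavon vevs were used in Ref.~\cite{BHKR}. What matters here is that $\psi^2$ is automatically null, $b$ is automatically real, and Eq.~(\ref{stationary}) fixes their relative orientation.

We order the lepton doublets as $(L_-,L_+,L_0)$, so that $c\cdot L$ has the coefficients $(c_+,c_-,c_0)$. Inserting Eq.~(\ref{vevs}) in Eq.~(\ref{Leff}) gives
\begin{equation}
m_\nu=m\begin{pmatrix}2&1&0\\1&0&0\\0&0&0\end{pmatrix}.
\label{mnu}
\end{equation}
Its eigenvalues are $0$, $(1-\sqrt2)m$ and $(1+\sqrt2)m$. With $c_8=\cos(\pi/8)$ and $s_8=\sin(\pi/8)$, the eigenvectors are
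\begin{equation}
n_1=(0,0,1)\;,\qquad n_2=(-s_8,c_8,0)\;,\qquad n_3=(c_8,s_8,0)\;.
\label{eigen}
\end{equation}

The complete set of charged lepton couplings allowed by Eq.~(\ref{allowed}) is
\begin{eqnarray}
-{\cal L}_e&=&y_E\,\phi^\dagger L\cdot\bar E
+E\cdot(f_3S_L^*\bar E+g_4\tilde\xi\bar F+g_5\partial_{\tilde\xi}\bar K+k_1b\,e_1^c)
\nonumber\\
&&+F\cdot(M_F\bar F+\tilde\psi\,k_je_j^c)
+K\cdot(f_4S_L^*\bar K+g_6\,b\,\bar G)\nonumber\\
&&+G\cdot(f_5S_L^*\bar G+\xi\,k'_je_j^c)+{\rm h.c.},
\label{Le}
\end{eqnarray}
where $j=2,3$ is summed. The three light singlets span the subspace on which the four parentheses vanish. Solving in turn for $\bar G$, $\bar K$, $\bar F$ and $\bar E$ gives $\bar E=We^c$, with $W$ a $3\times3$ matrix. Its first column is proportional to $b$. Because $e_2^c$ and $e_3^c$ have equal charges, its other two columns are arbitrary combinations of
\begin{eqnarray}
\tilde\psi\tilde\xi&\propto&y^2-t^*xy\;,\nonumber\\
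\partial_{\tilde\xi}(b\,\xi)&\propto&(\partial_x+t^*\partial_y)\left[(x^2-y^2)(x+ty)\right]
=Ax^2+2(t-t^*)xy-By^2\;,
\end{eqnarray}
where $A=3+|t|^2$ and $B=1+3|t|^2$. In components these triplets are proportional to $(0,\sqrt2,t^*)$ and $(A,B,\sqrt2(t-t^*))$. They span a plane $\Pi$ that is independent of the Yukawa couplings. Its normal with respect to the Hermitian product is
\begin{equation}
w=\left(tB+2(t-t^*),\ -tA,\ \sqrt2A\right).
\label{normal}
\end{equation}

The electron lies along $w$ to high accuracy. The kinetic matrix of the light singlets is $Z_0+W^\dagger W$, where $Z_0$ includes the admixtures of $\bar F,\bar K,\bar G$ and differs from the identity only in the 2-3 block. The canonically normalized Yukawa matrix $Y=y_EW(Z_0+W^\dagger W)^{-1/2}$ thus satisfies
\begin{equation}
YY^\dagger=|y_E|^2H(1+H)^{-1}\;,\qquad
H=WZ_0^{-1}W^\dagger=\gamma\,bb^\dagger+H_\Pi\;,
\label{H}
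\end{equation}
where $\gamma>0$ and the Hermitian matrix $H_\Pi$ has its range in $\Pi$. The matrices $H$ and $YY^\dagger$ have the same unit eigenvectors $u_e,u_\mu,u_\tau$, and the eigenvalues of $H$ obey $h_e/h_\tau\leq h_e/h_\mu\leq m_e^2/m_\mu^2$. Now $Hw=\gamma b\,(b^\dagger w)$, and $H$ is invertible because $m_e\neq0$. Hence $w\propto H^{-1}b$, that is, $u_\ell^\dagger w\propto u_\ell^\dagger b/h_\ell$. The angle $\zeta$ between $w$ and $u_e$ therefore satisfies
\begin{equation}
\tan\zeta\leq\frac{m_e^2}{m_\mu^2}\,\frac{1}{|u_e^\dagger\hat b|}\;,
\label{zeta}
\end{equation}
where a hat denotes a unit vector.

Finally we add a perturbation that lifts the flat direction. Suppose $Z_2$ is softly broken. Table~\ref{fields} allows no $Z_2$-odd fermion mass, and Eq.~(\ref{bilinears}) shows that the only soft terms are
\begin{equation}
V_{\rm soft}=\rho\,b\cdot(\xi\tilde\xi)+\rho'\,b\cdot(\psi\tilde\psi)\;.
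\label{soft}
\end{equation}
The coefficients are real by hermiticity. At a global minimum of $V+V_{\rm soft}$, the value of $V_{\rm soft}$ cannot exceed its value at any global minimum of $V$. As $\rho$ and $\rho'$ are scaled to zero, the vacuum therefore tends to a minimum of $V$ at which $V_{\rm soft}$ is smallest. On the configurations in Eq.~(\ref{vevs}),
\begin{equation}
V_{\rm soft}=-2\rho\,b_+|q|^2|t|\cos\alpha\;.
\end{equation}
A small $\rho$ of either sign thus selects real $t$.

\section{Physical predictions of the model}

Equation~(\ref{mnu}) gives normal ordering with
\begin{equation}
m_1:m_2:m_3=0:(\sqrt2-1):(\sqrt2+1)\;,\qquad
R=17-12\sqrt2=0.02944\;.
\label{R}
\end{equation}
JUNO finds $\Delta m^2_{21}=(7.388\pm0.078)\times10^{-5}$~eV$^2$ and $\Delta m^2_{31}=2.509^{+0.027}_{-0.025}\times10^{-3}$~eV$^2$~\cite{JUNO}. Treating the errors as independent, this is $R=0.02945\pm0.00044$. For the remaining comparisons we use NuFit~7.0 in its ``ATM-IC23'' variant~\cite{NuFit}. It gives $R=0.02964\pm0.00033$ in the same way, and
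\begin{equation}
\sin^2\theta_{12}=0.3039^{+0.0054}_{-0.0055}\;,\qquad
\sin^2\theta_{13}=0.02240^{+0.00052}_{-0.00057}\;.
\label{data}
\end{equation}
Its value $\Delta m_{31}^2=2.514\times10^{-3}$~eV$^2$ fixes $|m|=20.8$~meV and $\sum m_i=58.7$~meV.

The first row of the mixing matrix is $|U_{ei}|=|n_i^Tu_e|$. Since $\hat b=s_8n_2+c_8n_3$, we have
\begin{equation}
|u_e^\dagger\hat b|\geq s_8|U_{e2}|-c_8|U_{e3}|>0.059
\end{equation}
throughout the $3\sigma$ ranges $|U_{e2}|\geq0.530$ and $|U_{e3}|\leq0.155$~\cite{NuFit}. Equation~(\ref{zeta}) then gives $\zeta<4\times10^{-4}$ for every choice of couplings compatible with the data. To this absolute accuracy
\begin{equation}
|U_{ei}|=|n_i^T\hat w|\;,
\label{row}
\end{equation}
and we neglect the difference from now on. Its effect on the value of $\sin^2\theta_{12}$ found below is less than $0.001$.

First let $Z_2$ be exact, so that $\alpha$ is arbitrary. Define
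\begin{equation}
X_+=s_8|U_{e2}|+c_8|U_{e3}|\;,\qquad X_-=c_8|U_{e2}|-s_8|U_{e3}|>0\;.
\end{equation}
Equation~(\ref{eigen}) and the triangle inequality give $|\hat w_+|\leq X_+$ and $|\hat w_-|\geq X_-$. From Eq.~(\ref{normal}),
\begin{equation}
\left|\frac{w_+}{w_-}\right|=\frac{|B+2-2e^{-2i\alpha}|}{A}\geq\frac{1+3|t|^2}{3+|t|^2}\;,
\qquad
|t|^2=\frac{2|w_-|^2}{|w_0|^2}\geq\frac{2X_-^2}{|U_{e1}|^2}\;.
\end{equation}
The function $(1+3|t|^2)/(3+|t|^2)$ increases with $|t|$, so
\begin{equation}
\frac{X_+}{X_-}\geq\frac{|U_{e1}|^2+6X_-^2}{3|U_{e1}|^2+2X_-^2}\;.
\label{bound}
\end{equation}
This inequality contains only $\theta_{12}$ and $\theta_{13}$. At fixed $\theta_{13}$ the left side decreases with $\theta_{12}$ and the right side increases, so it is an upper bound on the solar angle. It also shows that the observed solar angle requires $U_{e3}\neq0$: for $U_{e3}=0$ the two sides would be $0.41$ and $0.86$.

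Now include the perturbation in Eq.~(\ref{soft}), so that $t$ is real. In terms of $\eta=\cos\beta$, and up to an irrelevant sign of the last component,
\begin{equation}
w\propto\left(\sqrt{1-\eta}\,(2-\eta),\ -\sqrt{1-\eta}\,(2+\eta),\ \sqrt{2(1+\eta)}\,(2+\eta)\right).
\end{equation}
The squared norm of this vector is $4d$, where $d=4+2\eta+3\eta^2$. Using $c_8-s_8=\sqrt2s_8$ and $c_8+s_8=\sqrt2c_8$ in Eq.~(\ref{row}), we obtain
\begin{eqnarray}
|U_{e1}|^2&=&\frac{(1+\eta)(2+\eta)^2}{2d}\;,\nonumber\\
|U_{e2}|^2&=&\frac{(1-\eta)(2c_8+\eta s_8)^2}{2d}\;,\nonumber\\
|U_{e3}|^2&=&\frac{(1-\eta)(2s_8-\eta c_8)^2}{2d}\;.
\label{prediction}
\end{eqnarray}
For $\eta<2\tan(\pi/8)=0.83$ the projections of $w$ on $n_2$ and $n_3$ have opposite signs, and every inequality leading to Eq.~(\ref{bound}) becomes an equality.

The reactor angle determines $\eta$ uniquely. Indeed $|U_{e3}|^2$ exceeds $0.058$ for $\eta\leq0$, decreases monotonically to zero between $\eta=0$ and $\eta=2\tan(\pi/8)$, and stays below $10^{-3}$ beyond that. In particular $|U_{e3}|<0.152$ for all $\eta\geq1/4$, so a small reactor angle requires no fine tuning. The measured value gives $\eta=0.254\pm0.005$, and then
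\begin{equation}
\sin^2\theta_{12}=0.3072^{+0.0023}_{-0.0026}\;,
\label{solar}
\end{equation}
where the error comes from $\theta_{13}$. This is $0.6\sigma$ from the measurement in Eq.~(\ref{data}). With exact $Z_2$ the same number is the upper limit implied by Eq.~(\ref{bound}).

The Majorana phase that enters neutrinoless double beta decay is also fixed:
\begin{equation}
m_{\beta\beta}=|\hat w^Tm_\nu\hat w|
=|m|\,\frac{\eta(1-\eta)(2-\eta)}{d}\simeq1.46\ {\rm meV}\;.
\end{equation}

The other oscillation parameters can be fitted independently. Collect $k_j$ and $k_j'$ in a $2\times2$ matrix $k$. Then $H_\Pi=C[(kk^\dagger)^{-1}+\Lambda]^{-1}C^\dagger$, where the columns of $C$ span $\Pi$, the matrix $\Lambda$ is positive and diagonal, and neither depends on $k$. Every sufficiently small positive operator on $\Pi$ is obtained in this way. Its four parameters correspond to $m_\mu$, $m_\tau$, $\theta_{23}$ and the Dirac phase $\delta$, while $k_1$ sets $m_e$. Since the entries of $k$ are unrelated, $\theta_{23}$ is generically large.

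It remains to discuss corrections. For comparable vevs, a finite soft term adds a source to Eq.~(\ref{stationary}) that tilts $b$ to $(\cos\epsilon,\cos\epsilon,\sqrt2\sin\epsilon)$, with $\epsilon$ of order $\rho/(\kappa S_L)$ or $\rho'/(\kappa S_L)$. This changes Eq.~(\ref{prediction}) at order $\epsilon$. Equation~(\ref{Leff}) still holds, and its nonzero eigenvalues are proportional to $\cos\epsilon\pm\sqrt2$. The mass ratio therefore changes only at second order,
\begin{equation}
R=\left(\frac{\sqrt2-\cos\epsilon}{\sqrt2+\cos\epsilon}\right)^2
=(17-12\sqrt2)\left[1+2\sqrt2\,\epsilon^2+{\cal O}(\epsilon^4)\right].
\end{equation}

Because the Lagrangian contains every allowed renormalizable term, the predictions are natural relations in the sense of Georgi and Pais~\cite{GP}, and their loop corrections are finite. We have not computed these corrections, and give only power counting estimates. If the new Yukawa couplings are of order $g$ and the new quartic couplings of order $g^2$, the mass matrices change by a relative amount of order $g^2/16\pi^2$. The relative change in $R$ can be larger by about $2m_3/m_2\simeq12$, so a comparison at the percent level presupposes weak coupling. Loops also contribute to the potential for $\alpha$, and Eq.~(\ref{soft}) dominates them if $\epsilon\gg g^2/16\pi^2$. The values $g\sim0.05$ and $\epsilon\sim10^{-3}$ meet these conditions and correspond to heavy masses of a few times $10^{12}$~GeV. The Goldstone bosons then have negligible couplings to ordinary matter. Standard Model running~\cite{AKLR} rescales the $\tau$ row and column of $m_\nu$ by about $3\times10^{-5}$, which is also negligible.

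\section{Summary and Conclusions}

The model has the following properties.

$\bullet$ At tree level it gives normal ordering, $m_1=0$ and $R=(\sqrt2-1)^4$ for arbitrary couplings. The number arises because the scalar that transmits lepton number violation is a horizontal doublet, and only one term in the potential orients it relative to a real triplet. The cancellation between $z$ and $z'$ needed in Ref.~\cite{BS} is absent.

$\bullet$ The prediction $U_{e3}=0$ of Ref.~\cite{BS} is replaced by Eq.~(\ref{bound}), which requires a nonzero reactor angle. A small soft breaking of $Z_2$ turns this bound into a sum rule and gives $\sin^2\theta_{12}=0.307\pm0.003$. The three precisely known quantities $R$, $\theta_{12}$ and $\theta_{13}$ are then reproduced within $1\sigma$ by the single vacuum angle $\beta$.

$\bullet$ The sum of the masses is $58.7$~meV and $m_{\beta\beta}\simeq1.5$~meV. Subpercent measurements of $R$ and $\theta_{12}$ at JUNO~\cite{JUNOfuture} will test Eqs.~(\ref{R}) and (\ref{solar}).

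$\bullet$ Unlike the discrete models of Refs.~\cite{LS,KZ,KHS,SLDK}, the model does not predict $\theta_{23}$ or $\delta$. It accommodates the charged fermion hierarchies without explaining them, and it has more heavy fields than Ref.~\cite{BS}. Its representations and charges were selected from many possibilities with the data in hand, so the present agreement shows viability and is not independent evidence for the model.

In summary, combining lepton number violation with the breaking of a horizontal $SU(2)$ removes the unknown order one coefficients from the neutrino mass ratios and from the relation between the solar and reactor angles. Both are then determined by the representations of the heavy fields.

\end{document}
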